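# Collapse and Revival of Ultracold Atoms Captured by an Impurity Ion: A Closed-Form Law for Few and Many Atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the weak-coupling dynamics of $N$ trapped one-dimensional bosons after the sudden creation of a static ion. Contact interactions and all trap levels are retained. The results hold for almost every choice of the potential parameters, uniformly for $2\le N\le g^{-\alpha}$, where $g$ is the coupling and $\alpha<1$ is arbitrary. We approximate the many-body wave function in norm up to any power of $1/g$ in time. From it we derive a closed formula for every few-particle cluster, valid through the collapse and the revival. The revival occurs at a time of order $1/g$ and is preceded, at half that time, by a revival of pair coherence. Its height decreases exponentially with $N$, down to an error that vanishes with $gN$. In a large cloud the captured fraction stays frozen, and the coherence stays small in mean square, on every polynomial time scale.

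## I. Introduction

An ion immersed in an ultracold gas attracts the atoms and can bind many of them [1,2]. Schurer, Negretti and Schmelcher [3] simulated the sudden creation of a static ion in a trapped cloud of up to ten bosons. They found an *ionic oscillation* between a bound state and a trap state. This oscillation collapses and revives, and a two-particle correlation is large while it is absent. The simulations leave open which law governs this behavior and whether it survives in a large cloud.

Dephasing by number fluctuations is a well-known mechanism for collapse and revival [4–7]. In two-mode Kerr models it produces powers of a cosine [8] and revivals at fractional times [9]. The resulting fragmentation has also been studied numerically [10]. The analytical treatments rest on a few modes or on an assumed effective Hamiltonian. Rigorous mean-field theory [11], including its versions for contact interactions [12], starts from the full Schrödinger equation but describes a gas that is still condensed. Its errors generally grow exponentially in $gNt$. A recent estimate with linear growth concerns a special class of states governed by a Bogoliubov Hamiltonian [13].

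In this work we derive the dynamics after the loss of condensation from the full Hamiltonian of Ref. [3]. The quench excites a finite fraction of the atoms and populates infinitely many levels. We assume only that $gN\le N^{-a}$ for some arbitrarily small $a>0$, with $g$ small. The total interaction energy, of order $gN^2$, may therefore diverge. We know of no earlier controlled solution for this system, or for another trapped continuum gas after such a quench, that reaches the revival time uniformly in $N$.

Our tool is a many-body Birkhoff normal form. Classical normal forms for the nonlinear oscillator were constructed in Refs. [14,15], with infinitely many random parameters to remove resonances. Here the four parameters of the atom-ion potential suffice. The norms of Sec. IV adapt an idea of Bourgain, as developed by Bernier, Grébert and Robert [16]. Many-body normal forms and energy filters are familiar from lattice systems [17].

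Section II defines the model and states the approximation of the wave function. Section III derives the clusters and discusses the singlet and doublet dynamics. Section IV proves the approximation, using two lemmas from the appendices. Section V concludes.

## II. Model and Theoretical Approach

### A. Model of the System

We measure lengths in units of the trap length $l$ and energies in units of half the trap quantum, with $\hbar=1$. The Hamiltonian of Ref. [3] becomes

$$
H=H_0+gW,\qquad H_0=\sum_i h_i,\qquad W=\sum_{i<j}\delta(x_i-x_j),
$$
$$
h=h^0+V,\qquad h^0=-\partial_x^2+x^2,\qquad V(x)=v\,e^{-bx^2}-\frac{\beta}{x^4+\mu}. \tag{1}
$$

In terms of the parameters of Ref. [3],
$$(v,b,\beta,\mu)=(l^2\mathrm v_0,\ l^2\gamma,\ l^{-2},\ l^{-4}/\omega).$$
This is a diffeomorphism of $(0,\infty)^4$. The initial state $\Psi_0$ is the interacting ground state for $V=0$ and $g>0$, and $\Psi(t)=e^{-itH}\Psi_0$.

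Let $\chi_j$ be the Hermite functions. Let $h\phi_j=\epsilon_j\phi_j$, with real normalized $\phi_j$ and $j=0,1,\dots$. Our levels $0,1,2$ are the levels $1,2,3$ of Ref. [3]. The answer will involve only the single-particle quantities

$$
c_l=\langle\phi_l,\chi_0\rangle,\qquad w_l=c_l^2,\qquad U_{jl}=(2-\delta_{jl})\int\phi_j^2\phi_l^2\,dx. \tag{2}
$$

By parity, $w_l=0$ for odd $l$.

### B. Theoretical Approach

#### 1. Regime and notation

Fix $0<\alpha<1$ and $M\ge1$. Throughout, $g$ is sufficiently small and

$$
2\le N\le g^{-\alpha},\qquad \lambda:=gN\le g^{1-\alpha}. \tag{3}
$$

The symbol $\tilde O(Y)$ denotes a quantity bounded by $C_\kappa g^{-\kappa}Y$ for every $\kappa>0$. Constants may depend on the potential and on other fixed data, but never on $g$, $N$ or $t$. In particular, $\tilde O(\lambda)=O(\lambda^{1-\kappa})$ for every $\kappa>0$.

An *$s$-body kernel* is an operator $X$ on the symmetric $s$-particle space. We write $\hat X=\sum_{i_1<\dots<i_s}X_{i_1\dots i_s}$, so that $\|\hat X\|\le N^s\|X\|$.

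#### 2. Generic parameters

**Lemma 1.** For almost every $(v,b,\beta,\mu)\in(0,\infty)^4$ the following statements hold.

(i) For each $r$ there is a $C$ such that
$$\Big|\sum_jz_j\epsilon_j\Big|\ge e^{-C\log^2J}$$
for all $J\ge2$ and all integer vectors $z\ne0$ supported in $\{0,\dots,J\}$ with $\sum_j|z_j|\le r$.

(ii) $w_l>0$ for every even $l$.

(iii) For every finitely supported integer vector $z\neq0$, the sequence $\sum_jz_jU_{jl}$ tends to zero as $l\to\infty$ and is nonzero for all large $l$.

The proof is given in App. A. From now on we fix such parameters.

#### 3. The many-body state

Let $\hat{\mathbf n}$ collect the occupation numbers of the $\phi_l$, and put
$$K=\lceil\log^3(1/g)\rceil,\qquad Q(\mathbf n)=\tfrac12\sum_{l,l'}U_{ll'}\,n_l(n_{l'}-\delta_{ll'}).$$

**Theorem 1.** There are an anti-Hermitian operator $S$, a unit vector $u=\sum_{l\le K}u_l\phi_l$ with $\|u-\chi_0\|=\tilde O(\lambda)$, a constant phase $\theta$ and a real polynomial $E$ such that

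$$
\big\|\Psi(t)-e^{i\theta}e^{-S}e^{-itE(\hat{\mathbf n})}u^{\otimes N}\big\|=\tilde O(\lambda)\qquad\text{for }|t|\le g^{-M}. \tag{4}
$$

The polynomial has the form

$$
E(\mathbf n)=\sum_l\epsilon_ln_l+gQ(\mathbf n)+\sum_{p=2}^rg^pE_p(n_0,\dots,n_K). \tag{5}
$$

Here $r$ depends only on $\alpha$ and $M$, the degree of $E_p$ is at most $p+1$, and the absolute values of its coefficients sum to $\tilde O(1)$. Moreover, every bounded $m$-body kernel $X$ satisfies

$$
\|e^S\hat Xe^{-S}-\hat X\|=\tilde O(\lambda N^m\|X\|). \tag{6}
$$

We prove this in Sec. IV, after deriving its consequences.

## III. Dynamical Evolution

### A. Closed Form of the Clusters

Let $a_j$ annihilate an atom in $\phi_j$. For $\mathbf j=(j_1,\dots,j_m)$, $\mathbf k=(k_1,\dots,k_m)$ and $N\ge m$, define the normalized cluster

$$
\Gamma_{\mathbf{jk}}(t)=\frac{\langle a^\dagger_{j_1}\cdots a^\dagger_{j_m}a_{k_1}\cdots a_{k_m}\rangle_{\Psi(t)}}{N(N-1)\cdots(N-m+1)} .
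$$

Let $\mathbf e_{\mathbf j}$ be the occupation vector of the list $\mathbf j$. We set

$$
D_l=\sum_{i=1}^m(U_{j_il}-U_{k_il}),\qquad \bar D=\sum_lw_lD_l,\qquad F(\tau)=\sum_lw_l\,e^{i\tau(D_l-\bar D)} . \tag{7}
$$

**Theorem 2.** Fix $\mathbf j$, $\mathbf k$ and $T>0$. The following statements hold uniformly in the regime (3).

(a) If $\mathbf e_{\mathbf j}=\mathbf e_{\mathbf k}$, then $\Gamma_{\mathbf{jk}}(t)=\prod_iw_{j_i}+\tilde O(\lambda)$ for $|t|\le g^{-M}$.

(b) Otherwise, for $|t|\le T/g$,

$$
\boxed{\;\Gamma_{\mathbf{jk}}(t)=\Big(\prod_ic_{j_i}c_{k_i}\Big)\,e^{i\Omega t}\,F(gt)^{N-m}+\tilde O(\lambda).\;} \tag{8}
$$

The real frequency $\Omega$ satisfies
$$
\Omega=\sum_i(\epsilon_{j_i}-\epsilon_{k_i})+g\big[(N-m)\bar D+Q(\mathbf e_{\mathbf j})-Q(\mathbf e_{\mathbf k})\big]+\tilde O(\lambda^2).
$$
There is a $c>0$ such that $|F(\tau)|\le e^{-c\tau^2}$ for $|\tau|\le T$.

(c) In case (b), every interval $I\subset[-g^{-M},g^{-M}]$ of length $1/g$ satisfies

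$$
\frac1{|I|}\int_I|\Gamma_{\mathbf{jk}}(t)|^2dt\le\frac{C}{\sqrt N}+\tilde O(\lambda^2). \tag{9}
$$

*Proof.* By Eqs. (4) and (6), we may evaluate the cluster in the state $e^{-itE}u^{\otimes N}$, at a cost $\tilde O(\lambda)$. We use
$$a_ke^{-itE(\hat{\mathbf n})}=e^{-itE(\hat{\mathbf n}+\mathbf e_k)}a_k,\qquad a_ku^{\otimes N}=\sqrt N\,u_k\,u^{\otimes(N-1)}.$$
This gives

$$
\Gamma_{\mathbf{jk}}=\Big(\prod_i c_{j_i}c_{k_i}\Big)\,\mathbb E\,e^{itG(\mathbf n)}+\tilde O(\lambda),\qquad G(\mathbf n)=E(\mathbf n+\mathbf e_{\mathbf j})-E(\mathbf n+\mathbf e_{\mathbf k}). \tag{10}
$$

Here $\mathbf n$ is multinomial, with $N-m$ trials and probabilities $|u_l|^2$. In case (a) we have $G=0$, which proves that case.

*The bound on $F$.* Suppose that $|F(\tau)|=1$ for some $\tau\ne0$. By Lemma 1(ii), the numbers $e^{i\tau D_l}$ then coincide for all even $l$. Since $D_l\to0$, they all equal one. This forces $D_l=0$ for large even $l$, contradicting Lemma 1(iii). The same lemma gives
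$$\sigma^2:=\sum_lw_l(D_l-\bar D)^2>0 .$$
Since $F(\tau)=1-\sigma^2\tau^2/2+O(\tau^3)$, compactness gives $|F|\le e^{-c\tau^2}$ on $[-T,T]$.

*Formula (8).* On the real simplex $n_l\ge0$, $\sum n_l\le N$, Eq. (5) implies

$$
\partial_lG=gD_l+\tilde O(g\lambda),\qquad \partial_l\partial_{l'}G=\tilde O(g^2), \tag{11}
$$

uniformly in $l,l'\le K$. Expand $G$ to first order about the mean $\bar{\mathbf n}$. We have
$$\mathbb E\Big(\sum_l|n_l-\bar n_l|\Big)^2\le(K+1)N.$$
The remainder therefore changes Eq. (10) by $\tilde O(|t|g^2N)=\tilde O(\lambda)$.

The linear phase averages exactly to $e^{i\Omega t}F_*(gt)^{N-m}$, with $\Omega=G(\bar{\mathbf n})$. Here $F_*$ is given by Eq. (7), with $w_l$ replaced by $|u_l|^2$ and $D_l$ by $\partial_lG(\bar{\mathbf n})/g$. Equation (5) yields the stated form of $\Omega$.

Both $F$ and $F_*$ have value one and derivative zero at the origin. Their second derivatives differ by $\tilde O(\lambda)$ on $[-T,T]$. Hence $F_*-F=\tilde O(\lambda\tau^2)$, and $|F_*|\le e^{-c\tau^2/2}$ for small $g$. For every $n\ge1$,
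$$
|F_*^n-F^n|\le\tilde O(\lambda)\,n\tau^2e^{-c(n-1)\tau^2/2}=\tilde O(\lambda).
$$
This proves (b).

*The bound (9).* Choose even $l,l'$ with $D_l\ne D_{l'}$. Condition on $N'=n_l+n_{l'}$ and on all other occupations. Then $n_l$ is binomial, with probabilities $\pi_n\le C(1+N')^{-1/2}$. By Eq. (11), the corresponding values $G_n$ are separated by at least $c'g$.

The Montgomery–Vaughan inequality [18] gives
$$
\int_I\Big|\sum_n\pi_ne^{itG_n}\Big|^2dt\le\Big(|I|+\frac{2\pi}{c'g}\Big)\sum_n\pi_n^2\le\frac{C|I|}{\sqrt{1+N'}}.
$$
Jensen's inequality and $\mathbb E(1+N')^{-1/2}\le CN^{-1/2}$ complete the proof. ∎

### B. Singlet Dynamics

**Capture.** By Theorem 2(a), the fraction of atoms in the bound states is
$$\sum_{\epsilon_j<0}w_j+\tilde O(\lambda)$$
up to the time $g^{-M}$. Collisions neither load nor empty these states macroscopically on any polynomial time scale.

**Collapse.** Let $N\to\infty$ within (3), and put $t=y/(g\sqrt N)$. For $j\neq k$, Eq. (8) gives
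$$
|\Gamma_{jk}|\to\sqrt{w_jw_k}\;e^{-\sigma_{jk}^2y^2/2},
$$
where $\sigma_{jk}^2$ is the variance of $U_{jl}-U_{kl}$ with weights $w_l$.

For $1/(g\sqrt N)\ll t\le T/g$, all coherences tend to zero. The limiting populations sum to one, so the normalized one-body density matrix converges in trace norm to $\sum_lw_l|\phi_l\rangle\langle\phi_l|$. Its distance from *every* pure condensate is then asymptotically at least $2(1-\max_lw_l)>0$.

**Revival.** The ionic oscillation is $\Gamma_{02}$. In the rest of this section $F$ refers to this coherence. Define
$$
\Delta=D_0-D_2=U_{00}+U_{22}-2U_{02},\qquad w_{\rm T}=1-w_0-w_2 .
$$
At $V=0$ one has $\Delta=9/(64\sqrt{2\pi})$. By analyticity (App. A), $\Delta\neq0$ for almost all parameters. Equation (7) shows that

$$
\Big|\,|F(\tau)|-|w_0+w_2e^{i\Delta\tau}|\,\Big|\le w_{\rm T}. \tag{12}
$$

The two levels rephase at the time
$$t_{\rm r}=\frac{2\pi}{g|\Delta|},$$
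which does not depend on $N$. At that time

$$
|\Gamma_{02}(t_{\rm r})|=\sqrt{w_0w_2}\;\eta^{N-1}+\tilde O(\lambda),\qquad 1-2w_{\rm T}\le\eta:=|F(gt_{\rm r})|<1. \tag{13}
$$

A revival is thus guaranteed when $Nw_{\rm T}$ is small. It fades once $N$ exceeds $1/\ln(1/\eta)$, because the atoms emitted into higher trap states do not rephase with the others.

For large $N$, Theorem 2(b) excludes a revival anywhere up to $T/g$. Equation (9) shows that later revivals, if there are any, occupy a vanishing fraction of each window of length $1/g$. The revival reported in Ref. [3] is therefore, at weak coupling, a mesoscopic effect. A two-mode model has $\eta=1$ and misses this.

### C. Doublet Dynamics

The doublet $g_{1133}$ of Ref. [3] is the correlated part of $\langle a_0^{\dagger2}a_2^2\rangle$ in our labeling. For this cluster every $D_l$ is doubled, so

$$
|\Gamma_{00,22}(t)|=w_0w_2\,|F(2gt)|^{N-2}+\tilde O(\lambda).
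$$

At half the revival time, Eqs. (12) and (13) give

$$
|\Gamma_{00,22}(t_{\rm r}/2)|=w_0w_2\,\eta^{N-2}+\tilde O(\lambda),
$$
$$
|\Gamma_{02}(t_{\rm r}/2)|\le\sqrt{w_0w_2}\,\big[1-2\min(w_0,w_2)\big]^{N-1}+\tilde O(\lambda). \tag{14}
$$

The pair coherence revives, with essentially the same attenuation as in Eq. (13), at the moment when the two levels are in antiphase. This is the alternation between singlet and doublet seen in the simulations. A pure condensate obeys $\Gamma_{00,22}=\Gamma_{02}^2$ and cannot reproduce it.

More generally, the $m$-atom coherence $\langle a_0^{\dagger m}a_2^m\rangle$ revives at $t_{\rm r}/m$, with relative height $\eta^{N-m}$.

## IV. Convergence Analysis

We now prove Theorem 1. Subsections A and B do not use Lemma 1, and they also apply to $V=0$.

### A. High Energies

Let $\Pi$ project onto $\phi_0,\dots,\phi_\Lambda$, where $\Lambda=\lceil g^{-4M-16}\rceil$. With $\Pi_2=\Pi\otimes\Pi$, put
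$$\delta_\Lambda=\Pi_2\delta\Pi_2,\qquad W_\Lambda=\hat\delta_\Lambda\ge0,\qquad H_\Lambda=H_0+gW_\Lambda .$$
Write $\|\Psi\|_{\rm e}^2=\langle\Psi,\sum_ih_i^0\Psi\rangle$.

The restriction $\iota\psi(x)=\psi(x,x)$ satisfies
$$\langle\psi,\delta\psi\rangle=\|\iota\psi\|^2\le C\|\psi\|\,\|\psi\|_{\rm e}.$$
Since $V$ is bounded, it follows that $\|\iota(1-\Pi_2)\psi\|\le C\Lambda^{-1/4}\|\psi\|_{\rm e}$. Consequently,

$$
g\,|\langle\Phi,(W-W_\Lambda)\Psi\rangle|\le CgN^2\Lambda^{-1/4}\|\Phi\|_{\rm e}\|\Psi\|_{\rm e}\le Cg^{M+2} \tag{15}
$$

whenever $\|\Phi\|_{\rm e}^2,\|\Psi\|_{\rm e}^2\le CN$.

The trial state $\chi_0^{\otimes N}$ shows that $\|\Psi_0\|_{\rm e}^2\le CN$. Both interactions lie between $0$ and $CN\sum_ih_i^0$. Energy conservation therefore preserves this bound, up to a constant, under both $H$ and $H_\Lambda$. Differentiating the overlap of the two solutions and using Eq. (15) gives

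$$
\|(e^{-itH}-e^{-itH_\Lambda})\Psi_0\|\le Cg\qquad\text{for }|t|\le g^{-M}. \tag{16}
$$

### B. Normal Form

**Norms.** On the $s$-particle space, let $P_n$ project onto the states whose level indices sum to $n$. Define
$$
X_d=\sum_nP_{n+d}XP_n,\qquad |X|_\infty=\sup_d\|X_d\|,\qquad |X|_1=\sum_d\|X_d\| .
$$
These norms do not increase when spectator particles are added or when the kernel is symmetrized. Also, $|XY|_\infty$ and $|YX|_\infty$ are at most $|X|_1|Y|_\infty$. All kernels below are supported in the range of $\Pi^{\otimes s}$, so $\|X\|\le|X|_1\le C\Lambda|X|_\infty$.

Let $X$ be an $s$-body kernel and $Y$ an $s'$-body kernel. In $[\hat X,\hat Y]$ the terms acting on disjoint particles cancel. What remains is a finite sum of $(s+s'-i)$-body terms with $i\ge1$ shared particles. Their kernels have $|\cdot|_\infty\le C|X|_1|Y|_\infty$.

**The contact interaction.** We claim that $|\delta_\Lambda|_\infty\le C$. Consider first a harmonic shell. In center-of-mass and relative coordinates it is spanned by the products $\chi_{n-i}\chi_i$. The center-of-mass factors are orthogonal and the values $\chi_i(0)$ are bounded. Hence $\iota$ is bounded on each harmonic shell, uniformly in $n$.

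Now let $\psi=P_n\psi$. Since $|\epsilon_j-2j-1|\le\|V\|_\infty$, we have
$$\|(h_1^0+h_2^0-2n-2)\psi\|\le4\|V\|_\infty\|\psi\|.$$
Decompose $\psi$ into harmonic shells $n'$ and apply the Cauchy–Schwarz inequality with weights $1+(n'-n)^2$. This gives $\|\iota P_n\|\le C$, and the claim follows.

**The energy filter.** Let $\mathcal LX=[h_1+\dots+h_s,X]$ and
$$\gamma_*=\exp[-(\log\log(1/g))^3],\qquad\text{so that }\gamma_*^{-1}=\tilde O(1).$$
Choose a smooth even function $\vartheta$, supported in $[-1,1]$ and equal to one near zero. Put
$$
X^\natural=\vartheta(\mathcal L/\gamma_*)X,\qquad X^\sharp=\mathcal L^{-1}\big[1-\vartheta(\mathcal L/\gamma_*)\big]X .
$$
For Hermitian $X$, the first kernel is Hermitian and the second is anti-Hermitian.

The functions $\vartheta(x)$ and $(1-\vartheta(x))/x$ belong to $H^1(\mathbb R)$, so their Fourier transforms are integrable. Both operations therefore have the form

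$$
X\mapsto\int\varphi(t)\,e^{it\mathcal L}X\,dt,\qquad \|\varphi\|_{L^1}\le C/\gamma_* . \tag{17}
$$

Conjugation by $e^{it\mathcal L}$ preserves each $\|X_d\|$. On the $d$-th component, $\mathcal L$ equals $2d$ plus an operator of norm at most $2s\|V\|_\infty$. For $|d|>2s\|V\|_\infty+1$ it follows that $X_d^\natural=0$ and $\|X_d^\sharp\|\le\|X_d\|/|d|$. Summing over $d$ gives

$$
|X^\natural|_1+|X^\sharp|_1\le C(\gamma_*^{-1}+\log\Lambda)\,|X|_\infty=\tilde O(|X|_\infty). \tag{18}
$$

The cutoff enters only through its logarithm.

**Iteration.** Set $S=\sum_{p=1}^rg^pS_p$ and expand $e^SH_\Lambda e^{-S}$ in iterated commutators. The coefficient of $g^p$ is $[S_p,H_0]+Y_p$. Here $Y_1=W_\Lambda$, and $Y_p$ is built from $W_\Lambda$ and from $S_{p'}$ and $[S_{p'},H_0]$ with $p'<p$.

Choose, kernel by kernel, $S_p=Y_p^\sharp$ and $Z_p=Y_p^\natural$. Then $[S_p,H_0]+Y_p=Z_p$. Induction using Eq. (18) shows:

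- All kernels at order $p$ involve at most $p+1$ particles.
- The kernels of $Y_p$ and $[S_p,H_0]$ have $|\cdot|_\infty=\tilde O(1)$.
- The kernels of $S_p$ and $Z_p$ have $|\cdot|_1=\tilde O(1)$.

Apply Taylor's formula with integral remainder to $y\mapsto e^{yS}H_\Lambda e^{-yS}$. The remainder consists of finitely many iterated commutators of order $p>r$, possibly conjugated by unitaries. Thus

$$
e^SH_\Lambda e^{-S}=H_0+Z+R,\qquad Z=\sum_{p=1}^rg^pZ_p,\qquad\|R\|=\tilde O(\Lambda N\lambda^{r+1}). \tag{19}
$$

By (3), we can fix $r$ so large that $\|R\|\le g^{M+2}$. Counting shared particles also gives $\|[S,\hat X]\|=\tilde O(\lambda N^m\|X\|)$ for an $m$-body kernel. This proves Eq. (6).

### C. The Initial State

Perform the same construction for $V=0$, and mark its objects with a superscript $0$. Now $\mathcal L=2d$, so every $s$-body kernel $X$ of $Z^0$ commutes with the projector $\mathsf P$ onto $\chi_0^{\otimes s}$. Hence
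$$X\ge\langle\chi_0^{\otimes s},X\chi_0^{\otimes s}\rangle-2\|X\|(1-\mathsf P).$$

Let $N_+$ count the atoms outside $\chi_0$. Summing over subsets of particles gives
$$Z^0\ge z_0-\tilde O(\lambda)N_+,\qquad\text{where } Z^0\chi_0^{\otimes N}=z_0\chi_0^{\otimes N}.$$
Also $H_0^0\ge N+2N_+$. Therefore $\chi_0^{\otimes N}$ is the ground state of $H_0^0+Z^0$, with a gap of at least one.

It follows that $\Phi=e^{-S^0}\chi_0^{\otimes N}$ is the gapped ground state of $H_\Lambda^0-e^{-S^0}R^0e^{S^0}$. Its energy is at most $CN$, so $\|\Phi\|_{\rm e}^2\le CN$. By Eq. (15), the expectation values of this operator and of $H^0$ differ by $O(g^2)$ in both $\Phi$ and $\Psi_0$. The variational principle and the gap give, up to a phase,

$$
\|\Psi_0-e^{-S^0}\chi_0^{\otimes N}\|\le Cg. \tag{20}
$$

For $\zeta>0$ define
$$\|f\|_\zeta=\sum_je^{\zeta\sqrt j}\,|\langle\phi_j,f\rangle|.$$
Call a $g$-dependent unit vector *regular* if $\|f\|_\zeta=\tilde O(1)$ for some fixed $\zeta>0$. Appendix B shows that the same class results if the $\chi_j$ replace the $\phi_j$. It also proves the following lemma, for $S$ and for $S^0$.

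**Lemma 2.** If $f$ is regular, there is a regular $f'$ with $\|f'-f\|=\tilde O(\lambda)$ such that, up to a phase,
$$\|e^{\pm S}f^{\otimes N}-f'^{\otimes N}\|=\tilde O(\lambda).$$

Applying the lemma twice to Eq. (20) gives

$$
\|e^S\Psi_0-e^{i\theta}u^{\otimes N}\|=\tilde O(\lambda), \tag{21}
$$

with $u$ regular and $\|u-\chi_0\|=\tilde O(\lambda)$. The part of $u$ above level $K$ has norm $\tilde O(e^{-\zeta\sqrt K})$, which is smaller than any power of $g$. We discard it and renormalize, without affecting Eq. (21).

### D. Completion of the Proof

Let a kernel of $Z$ act on an occupation state with all levels at most $K$. By construction it changes the single-particle energy sum by at most $\gamma_*$. The final levels are therefore at most $CK$.

By Lemma 1(i), any change of the occupations would change that sum by at least $e^{-C\log^2K}$. This exceeds $\gamma_*$ for small $g$. Thus $H_0+Z$ leaves the space with levels at most $K$ invariant, and it is diagonal there.

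An $s$-body kernel $X$ contributes the eigenvalue
$$\sum_{|\mathbf e|=s}\langle\mathbf e|X|\mathbf e\rangle\prod_l\binom{n_l}{e_l}.$$
The first order gives $Q$. Since $K=\tilde O(1)$, the higher orders give polynomials $E_p$ with the stated properties. Equations (16), (19) and (21) now yield Eq. (4). ∎

## V. Conclusions and Outlook

We have obtained the collapse and revival after the creation of an ion in closed form, with errors controlled uniformly in the atom number. Equation (8) gives every cluster in terms of single-particle data. It fixes the revival time and height, accounts for the alternation of singlets and doublets, and shows that the revival disappears in a large cloud. Theorem 1 follows the many-body state to any polynomial time.

The results are asymptotic in $g$, and we have not computed the constants. They do not certify the particular parameter point simulated in Ref. [3], where $g=1$ in our units. The pair transfer into the odd bound state found there is a finite-coupling effect, since its population fraction vanishes in our limit. Describing it would require keeping the bound-state splitting comparable to $gN$. The endpoint $\alpha=1$ and the motion of the ion also remain open.

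## Appendix A: Proof of Lemma 1

Fix $\mu>0$. Let $(v,b,\beta)$ range over a compact box in $\mathbb R\times(0,\infty)\times\mathbb R$ that contains $(0,1,0)$ in its interior. Exhaustion by such boxes and Fubini's theorem will give the lemma.

**Uniform analyticity.** The eigenvalue equation implies
$$\sum_n\big[1+(2n+1-\epsilon_j)^2\big]\,|\langle\chi_n,\phi_j\rangle|^2\le C.$$
Together with $\|\chi_n\|_\infty\le C(1+n)^{-1/12}$ [19], the Cauchy–Schwarz inequality shows that $\|\phi_j\|_\infty\to0$ uniformly on the box. In particular $U_{jl}\to0$ as $l\to\infty$.

Since $V\in L^1$, the Hellmann–Feynman formula along $yV$, $0\le y\le1$, gives $\epsilon_j-2j-1\to0$ uniformly. The eigenvalues are simple, so all gaps have a common positive lower bound. By analytic perturbation theory [20], the functions $\epsilon_j-2j-1$ are holomorphic and uniformly bounded on one complex neighborhood of the box. The $w_l$ and $U_{jl}$ are real analytic.

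**An explicit derivative.** Put $B_s=4^{-s}\binom{2s}s$ and $q=(1-b)/(1+b)$. Mehler's formula gives
$$\sum_jy^j\int\chi_j^2e^{-bx^2}dx=[(1+b)(1-y)(1-qy)]^{-1/2}.$$
Therefore

$$
\sqrt{1+b}\int\chi_j^2e^{-bx^2}dx=B_j\sum_{s\ge0}B_sR_s(j)\,q^s,\qquad R_s(j)=\prod_{i=0}^{s-1}\frac{j-i}{j-i-\frac12}. \tag{A1}
$$

The integral equals $\partial_v\epsilon_j$ at $v=\beta=0$. The rational functions $R_s$ are linearly independent, because each has a pole that the preceding ones lack.

**Proof of (i).** Let $\mathcal E=\sum_jz_j\epsilon_j$, and suppose that $z$ has $n\le r$ nonzero entries. Put
$$A(y)=\prod_{i=0}^{n-2}\big(y-i-\tfrac12\big).$$
The polynomials $AR_0,\dots,AR_{n-1}$ form a basis of the polynomials of degree less than $n$.

Expand in this basis the monic polynomial that vanishes at all points of the support of $z$ except one, $j_0$. Its coefficients are $O(J^{n-1})$, and its modulus at $j_0$ is at least one. Sum it against $z_jB_j/A(j)$. Using $B_{j_0}\ge cJ^{-1/2}$ and $|A(j_0)|\le CJ^{n-1}$, we find
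$$
\max_{s<r}\Big|\sum_jz_jB_jR_s(j)\Big|\ge cJ^{-2r}.
$$

By Eq. (A1), one of the derivatives $\partial_b^s\partial_v\mathcal E(0,1,0)$ with $s<r$ has modulus at least $cJ^{-2r}$. All derivatives of bounded order are $O(J)$. A finite difference with step $c'J^{-2r-1}$ then provides a real point of the box where $|\mathcal E|\ge J^{-C}$.

We use Cartan's estimate in the following form, obtained from the disk version [21] by a finite chain of disks. Let $f$ be holomorphic on a fixed neighborhood of $[0,1]$, with $|f|\le e^B$ there and $|f(0)|\ge e^{-B}$. Then, for $0<\varepsilon<1/2$,
$$|f|\ge e^{-CB\log(1/\varepsilon)}$$
on $[0,1]$ outside a set of measure $\varepsilon$.

Apply this along the rays from the point just found, with $B=C\log J$ and $\varepsilon=J^{-r-2}$. We obtain $|\mathcal E|\ge e^{-C\log^2J}$ outside a subset of the box of measure $CJ^{-r-2}$. There are $O(J^r)$ vectors $z$. The Borel–Cantelli lemma gives (i) for all large $J$, and enlarging $C$ covers the remaining $J$.

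**Proof of (ii) and (iii).** A real-analytic function that is not identically zero vanishes only on a null set.

At $V=0$ we have $w_0=1$. For even $l>0$, the derivative $\partial_vc_l$ at $V=0$ is a nonzero multiple of $\int\chi_l\chi_0e^{-bx^2}dx\ne0$. This proves (ii).

For (iii), note that $\sum_jz_j\chi_j^2$ is $e^{-x^2}$ times a nonzero even polynomial. It is thus a nontrivial combination of $b$-derivatives of $e^{-bx^2}$ at $b=1$. By Eq. (A1), its integral against $\chi_l^2$ is $B_l$ times a nontrivial combination of the $R_s(l)$. This is nonzero for all large $l$. Hence $\sum_jz_jU_{jl}$ is not identically zero for these $l$. A countable union over $z$ and $l$ completes the proof. ∎

## Appendix B: Proof of Lemma 2

**Regular orbitals.** The potential $V$ is holomorphic and bounded on a strip around the real axis. For small $\rho>0$ and holomorphic $f$, let
$$|f|^{(\rho)}=\sup_{|\mathrm{Im}\,x|<\rho}e^{\rho|\mathrm{Re}\,x|}\,|f(x)|.$$

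By Cauchy's estimate, applying $h$ while reducing $\rho$ by $y$ costs a factor $Cy^{-2}$. Taking $n$ steps of size $\rho/2n$ gives $\|h^nf\|\le(Cn)^{2n}|f|^{(\rho)}$. The choice $n\approx c\sqrt j$ in $\langle\phi_j,f\rangle=\epsilon_j^{-n}\langle\phi_j,h^nf\rangle$ yields

$$
\|f\|_\zeta\le C|f|^{(\rho)}\quad\text{for some }\zeta=\zeta(\rho)>0. \tag{B1}
$$

Conversely, $\phi_j''=(x^2+V-\epsilon_j)\phi_j$, and the coefficient is at least one for real $|x|\ge x_j:=C\sqrt{j+1}$. The maximum principle gives
$$|\phi_j(x)|\le C\min(1,e^{x_j-|x|})\le Ce^{3\rho(x_j-|x|)}.$$
The differential equation gives the same bound for $\phi_j'$, with an extra factor $1+j+x^2$.

Continue the solution vertically. By Gronwall's inequality this costs at most $e^{\rho(|x|+C\sqrt{j+1})}$, up to a polynomial factor. Hence $|\phi_j|^{(\rho)}\le C_\rho(1+j)^Ce^{C\rho\sqrt j}$, with $C$ independent of $\rho$. It follows that

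$$
|f|^{(\rho)}\le C\|f\|_\zeta\quad\text{for some }\rho=\rho(\zeta)>0. \tag{B2}
$$

Both bounds also hold for $V=0$, so regularity does not depend on which basis is used. They also show that for each $\zeta$ there is a $\zeta'>0$ with

$$
\|\bar f_1f_2f_3\|_{\zeta'}\le C\prod_i\|f_i\|_\zeta. \tag{B3}
$$

**Tame kernels.** Inserting $s$ kets and $s-1$ bras into an $s$-body kernel leaves a one-particle vector. Call the kernel *tame* if, for each $\zeta$, there is a fixed $\zeta'>0$ such that this vector has $\|\cdot\|_{\zeta'}$ at most $\tilde O(\prod_i\|f_i\|_\zeta)$, and if the same holds for the adjoint.

By Eq. (B3), $\delta_\Lambda$ is tame. The filters (17) preserve tameness, because $e^{ith}$ is an isometry for every $\|\cdot\|_\zeta$.

A product of two tame kernels with exactly one shared particle is tame. To see this, first contract the kernel that does not carry the free index. Then insert the resulting vector into the other kernel.

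The $(p+1)$-body kernel $S_p^{\rm top}$ of $S_p$ arises only from filters and from such products of top kernels of lower order. By induction it is tame.

**The product-state flow.** Let $f$ be a unit vector and write $X[f]=\langle f^{\otimes(s-1)}|X|f^{\otimes s}\rangle$. Decompose $\hat Xf^{\otimes N}$ according to the number $i$ of particles orthogonal to $f$.

- The component $i=1$ is the sum over slots in which one factor $f$ is replaced by $\binom{N-1}{s-1}(1-|f\rangle\langle f|)X[f]$.
- For $i\ge2$, different sets of excited particles give orthogonal vectors. The norm is therefore at most $\binom Ni^{1/2}\binom{N-i}{s-i}\|X\|\le N^{s-1}\|X\|$.

Now solve

$$
\partial_yf(y)=\pm\sum_{p=1}^r\frac{\lambda^p}{p!}\,S_p^{\rm top}[f(y)],\qquad f(0)=f. \tag{B4}
$$

The flow preserves the norm, since the kernels are anti-Hermitian. Consider the residual $(\partial_y\mp S)f(y)^{\otimes N}$.

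Its component $i=0$ is a purely imaginary multiple of $f(y)^{\otimes N}$, which we absorb into a phase. Its components $i\ge2$ are $\tilde O(\lambda)$.

In the component $i=1$ the leading terms cancel. The lower kernels and the difference $\binom{N-1}p-N^p/p!=O(N^{p-1})$ leave $\tilde O(g)$ in each slot. The slots are orthogonal, so this component is $\tilde O(g\sqrt N)$, which is $\tilde O(\lambda)$. Duhamel's formula gives, up to a phase,
$$\|e^{\pm S}f^{\otimes N}-f(1)^{\otimes N}\|=\tilde O(\lambda).$$

It remains to replace $f(1)$ by a regular vector. Each derivative $\partial_y^nf$ is a finite sum of compositions of $n$ copies of the vector field in Eq. (B4). Its $L^2$ norm is $\tilde O(\lambda^n)$ for $0\le y\le1$. At $y=0$, tameness gives the same bound in some norm $\|\cdot\|_{\zeta'}$.

Choose a fixed $n$ with $(1-\alpha)(n+1)\ge3$. Let $f'$ be the normalized Taylor polynomial of degree $n$, evaluated at $y=1$. Then $f'$ is regular, $\|f'-f\|=\tilde O(\lambda)$, and
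$$\|f'^{\otimes N}-f(1)^{\otimes N}\|\le N\|f'-f(1)\|=\tilde O(g^2).$$
This proves the lemma. ∎
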